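\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}[section]
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Frob}{{\rm Frob}}
\newcommand{\End}{{\rm End}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\PSp}{{\rm PSp}}
\newcommand{\PGSp}{{\rm PGSp}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\begin{document}
\title{{\bf A non-solvable extension of $\Q$ unramified outside $7$,
without the classification of maximal subgroups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dieulefait proved that a mod $7$ Galois representation of a genus $2$
Siegel cuspform of level $1$ and weight $28$ has projective image
$\PGSp(4,7)$, by excluding the maximal subgroups of this group one by
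one. We prove the same theorem by linear algebra and the pigeonhole
principle, using only the Frobenius elements at $2$ and $3$. No
classification of subgroups is needed.
\end{abstract}

\section{The theorem and its proof}

Gross conjectured that each prime $p$ is the only ramified prime of some
non-solvable Galois number field. Classical cuspforms of level $1$ give
such fields for $p\geq 11$, as Serre showed. Hilbert modular forms give
them for $p=2,3,5$, by the work of Demb\'el\'e, Greenberg and Voight (see
[De] and [DGV]). The remaining prime $p=7$ was settled by Dieulefait [Di]
with a Siegel cuspform of weight $28$, which had been studied at larger
primes in [DKR].

The proof in [Di] rests on the list of maximal subgroups of $\PGSp(4,7)$,
due to Mitchell [M] and Kleidman [K]. Its six types of subgroups are
excluded by means of three Frobenius elements and the description of the
characters unramified outside $7$. (We refer to the arXiv text of [Di]. As
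we recall it, the journal version, which we could not consult, adds
comments of Serre and also relies on the classification.)

In this note we construct generators of the symplectic group inside the
image. This removes the classification, the division into cases, the class
field theory and the Frobenius element at $5$. The only theorem on
symplectic groups that we use to find the image is the textbook fact that
$\Sp(V)$ is generated by its transvections $y\mapsto y+c\pair{y}{u}u$ (see
[A], Theorem 3.25).

The element of order $25$ below already appears in [Di], and the passage
from $\PSp$ to $\PGSp$ through the multiplier comes from [DKR]. Proving
that an image is large from a transvection and an irreducible element is
the method of Le Duff (see [L], Theorem 2.7, and [AV]), although we do not
use his theorem. In those papers a prime of bad reduction supplies the
transvection. In level $1$ there is no such prime, and our point is that a
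transvection can be found by counting.\\

We begin with the arithmetic input, which is part of that of [Di]. Let $f$
be a cuspidal Siegel eigenform of genus $2$, level $1$ and weight $28$
outside the Maass space, with Hecke eigenvalues $a_n$. These forms make up
one Galois orbit, and the $a_n$ generate a cubic field $\Q(\alpha)$ with
$$\alpha^3-\alpha^2-294086\,\alpha-59412960=0 .$$
Modulo $7$ this cubic is $(x-1)(x^2-2)$, so there is a prime $\lambda$ with
residue field $\F_7$ and $\alpha\equiv 1 \pmod\lambda$. We quote two facts.

(1) The compatible family attached to $f$ by Taylor and Weissauer has a
residual representation at $\lambda$
$$\bar\rho:\Gal(\bar\Q/\Q)\longrightarrow\GSp(V),\qquad V=\F_7^4,$$
which is unramified outside $7$ (see [T], [W], and [DKR] for the
reduction). For $p\neq 7$ the element $\bar\rho(\Frob\,p)$ has multiplier
$p^{53}$ and characteristic polynomial
$$Pol_p(x)=x^4-a_px^3+(a_p^2-a_{p^2}-p^{52})x^2-a_pp^{53}x+p^{106}
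\pmod\lambda .$$

(2) Skoruppa's tables [S] give $a_2\equiv4$, $a_4\equiv5$, $a_3\equiv3$ and
$a_9\equiv2$ modulo $\lambda$. We take these values as recorded in [Di]
(cf.\ [DKR]).

Thus the multipliers at $2$ and $3$ are $4$ and $5$, and over $\F_7$
$$Pol_2(x)=x^4+3x^3+2x^2+5x+2,\qquad Pol_3(x)=(x^2-2)(x^2+4x+5).$$
Put
$$A=3\,\bar\rho(\Frob\,2),\qquad M=\bar\rho(\Frob\,3),\qquad B=4M^2,
\qquad T=B^4 .$$
Both $A$ and $B$ have multiplier $1$. Let $G$ be the group they generate.
We will show that $G=\Sp(V)$.\\

The characteristic polynomial of $A$ is $x^4+2x^3+4x^2+2x+1$, so
$Y=A+A^{-1}$ satisfies $Y^2+2Y+2=0$. Hence
$$Z:=A^5+A^{-5}=Y^5-5Y^3+5Y=5Y+1,$$
$$A^{10}+A^5+1+A^{-5}+A^{-10}=Z^2+Z-1=4(Y^2+2Y+2)=0 .$$
So $A$ has order $25$. Since $7$ has order $4$ modulo $5$, the order of
$\GL(d,7)$ is prime to $5$ for $d\leq3$. The same is then true of the
stabilizer in $\GL(V)$ of a proper non-zero subspace. Therefore {\it every
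power $A^i\neq1$ acts irreducibly on $V$}.

The two factors of $Pol_3$ are coprime, so $V$ is the direct sum of the
planes $U=\ker(M^2-2)$ and $W=\ker(M^2+4M+5)$. On $U$ we have $B=1$. On $W$
we have $B^2=M+2$ and $B^4=(M+2)^2=-1$. Thus $T$ is a symplectic involution
with eigenspaces $U$ and $W$, so these planes are orthogonal and
non-degenerate. Over $\F_{49}$ the element $B$ is diagonalizable with
eigenvalues $1,1,\zeta,\zeta^{-1}$, where $\zeta$ has order $8$. In
particular $\zeta\notin\F_7$.\\

Let $\cC$ be the conjugacy class of $T$ in $G$. We prove in turn that:\\
(a) two distinct elements of $\cC$ fix a common vector $u\neq0$,\\
(b) $G$ contains every element of $\Sp(V)$ that fixes $u$ and is trivial on
$u^\perp/\F_7u$, and\\
(c) $G$ contains every transvection of $\Sp(V)$.\\

(a) We use the classical five-dimensional orthogonal representation of
$\Sp(V)$. Let $s^*$ be the adjoint of $s\in\End(V)$ for the symplectic form
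$\pair{\,}{\,}$, and let $G$ act by conjugation on
$$S=\{s\in\End(V):\ s^*=s,\ \tr\,s=0\}.$$
The map $s\mapsto\pair{s\,\cdot}{\cdot}$ identifies the self-adjoint
endomorphisms with the alternating forms on $V$, compatibly with $G$. It
follows that $\dim S=5$. It also follows that the eigenvalues of $B$ on $S$
are products of two entries of the list $1,1,\zeta,\zeta^{-1}$, so they lie
in $\{1,\zeta,\zeta^{-1}\}$. The form $\tr(ss')$ is non-degenerate on $S$,
because $\End(V)$ is the orthogonal sum of $S$, the scalars and the
skew-adjoint endomorphisms. Moreover:
\begin{equation}
\mbox{if $s\in S$ commutes with $A$ and $T$, then $s=0$.}\tag{$*$}
\end{equation}
Indeed, $s$ preserves $U$, and it is a scalar there because the alternating
forms on a plane are all proportional. The corresponding eigenspace of $s$
is stable under $A$, so it is all of $V$, and $\tr\,s=0$ gives $s=0$.

The class $\cC$ is contained in $S$, and we claim that it spans $S$. The
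element $A$ does not preserve $U$, so it acts non-trivially on the span,
which therefore has dimension at least $4$. If the dimension were $4$, the
orthogonal complement of the span would be a $G$-stable line in $S$. Sixth
powers act trivially on a line over $\F_7$. As $A=(A^{-4})^6$ and
$T=(B^2)^6$, this would contradict $(*)$.

Now let $J=Y+1$. It is self-adjoint, its trace is $2\,\tr A+4=0$, and
$J^2=-1$. So $J$ is a non-zero element of $S$ commuting with $A$, and by
$(*)$ it does not commute with $B$. The function $\varphi(X)=\tr(JX)$ on
$\cC$ is constant on the orbits of $\langle A\rangle$. Since $\cC$ spans
$S$, there is an $X\in\cC$ with
$$\varphi(BXB^{-1})-\varphi(X)=\tr\big((B^{-1}JB-J)X\big)\neq0 .$$
Writing this $X$ as a sum of eigenvectors of $B$ in $S\otimes\F_{49}$, we
get
$$\varphi(B^jXB^{-j})=c_0+c_1\zeta^j+c_2\zeta^{-j}\qquad(0\leq j\leq7),$$
with $c_1,c_2$ not both zero. A non-zero polynomial of degree at most $2$
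has at most two roots, so no value occurs more than twice among these
eight. Hence $\varphi$ takes at least four values, and $\langle A\rangle$
has at least four orbits on $\cC$. Each orbit has $25$ elements, because no
power $A^i\neq1$ preserves a plane. Thus $|\cC|\geq100$.

Each element of $\cC$ fixes $48$ of the $2400$ non-zero vectors of $V$, and
$100\cdot48>2400$. So two distinct elements fix the same $u\neq0$. After
conjugating in $G$ we may assume that they are $T$ and some $T'\neq T$. In
particular $u\in U$ and $u^\perp=\F_7u\oplus W$.\\

(b) Let $R$ be the group of those elements of $\Sp(V)$ that fix $u$ and are
trivial on $u^\perp/\F_7u$. For $w\in W$ and $c\in\F_7$ it contains
$$e(w,c):\ y\longmapsto y+\pair{y}{u}w+\pair{y}{w}u+c\pair{y}{u}u ,$$
which is symplectic because it is $1+N$ with $N^*=-N$ and $N^2=0$. Choose
$u'\in U$ with $\pair{u'}{u}=1$. The vectors $e(w,c)u'=u'+w+cu$ are exactly
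the vectors $y$ with $\pair{y}{u}=1$. An element of $R$ fixing $u'$ is
trivial on $U$, hence preserves $W$, hence is trivial on $W$ too. So the
$e(w,c)$ are all the elements of $R$, and {\it $R$ is transitive on the
lines not contained in $u^\perp$}. From the definition,
$$e(w,c)\,e(w',c')=e(w+w',\,c+c'+\pair{w'}{w}),\qquad
B\,e(w,c)\,B^{-1}=e(Bw,c).$$

Both $T$ and $T'$ fix $u$ and act as $-1$ on $u^\perp/\F_7u$, so
$TT'=e(w,c)$ for some $w$ and $c$. If $w$ were $0$, then $T'$ would be $-1$
on $W$, hence $1$ on $W^\perp=U$, and so equal to $T$. Thus $w\neq0$. As
$B$ has no eigenvector in $W$, the vectors $w$ and $Bw$ form a basis of
$W$. The group $G$ contains $e(w,c)$, $e(Bw,c)$ and their commutator
$e(0,2\pair{Bw}{w})\neq1$. This commutator generates the kernel of the
homomorphism $R\to W$, $e(w',c')\mapsto w'$, and the first two elements map
to generators of $W$. Therefore $R\subset G$.\\

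(c) The images of any line under the powers of $A$ span $V$, so one of them
is not contained in $u^\perp$. By (b), the lines not contained in $u^\perp$
lie in a single $G$-orbit. So $G$ is transitive on the lines of $V$. It
contains the transvections $e(0,c)$ along $u$, and by conjugation it
contains all transvections. Hence $G=\Sp(V)$.\\

The projective image of $\bar\rho$ therefore contains $\PSp(4,7)$, which
has index $2$ in $\PGSp(4,7)$. It also contains the class of $M$, which
lies outside $\PSp(4,7)$ because the multiplier $5$ is not a square modulo
$7$. The field cut out by the projective representation is unramified
outside $7$ by (1). We have proved:

\begin{teo}[Dieulefait]
Let $f$ be a cuspidal Siegel eigenform of genus $2$, level $1$ and weight
$28$ outside the Maass space. Then the compatible family of Galois
representations of $f$ has a residual representation in characteristic $7$
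whose projective image is $\PGSp(4,7)$. Consequently the non-solvable group
$\PGSp(4,7)$ is the Galois group of an extension of $\Q$ in which $7$ is
the only ramified prime.
\end{teo}

\section{Bibliography}

\setlength{\parindent}{0pt}
\setlength{\parskip}{8pt}

[A] Artin, E., {\it Geometric Algebra}, Interscience, New York, 1957.

[AV] Arias-de-Reyna, S.; Vila, N., {\it Tame Galois realizations of
$\GSp_4(\F_\ell)$ over $\Q$}, arXiv:0910.1445.

[De] Demb\'el\'e, L., {\it A non-solvable Galois extension of $\Q$ ramified
at $2$ only}, C. R. Math. Acad. Sci. Paris {\bf 347} (2009) 111--116.

[DGV] Demb\'el\'e, L.; Greenberg, M.; Voight, J., {\it Nonsolvable number
fields ramified only at $3$ and $5$}, Compositio Math. {\bf 147} (2011)
716--734.

[DKR] Dettweiler, M.; K\"uhn, U.; Reiter, S., {\it On Galois
representations via Siegel modular forms of genus two}, Math. Res. Lett.
{\bf 8} (2001) 577--588.

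[Di] Dieulefait, L., {\it A non-solvable extension of $\Q$ unramified
outside $7$}, arXiv:1005.4209; Compositio Math. {\bf 148} (2012) 669--674.

[K] Kleidman, P. B., {\it The subgroup structure of some finite simple
groups}, Ph. D. Thesis, Cambridge, 1986.

[L] Le Duff, P., {\it Repr\'esentations galoisiennes associ\'ees aux points
d'ordre $\ell$ des jacobiennes de certaines courbes de genre $2$}, Bull.
Soc. Math. France {\bf 126} (1998) 507--524.

[M] Mitchell, H., {\it The subgroups of the quaternary abelian linear
group}, Trans. Amer. Math. Soc. {\bf 15} (1914) 379--396.

[S] Skoruppa, N., {\it Siegel Modular Forms of Genus $2$: Eigenforms of
Level $1$}, tables, http://wotan.algebra.math.uni-siegen.de/$\sim$modi/

[T] Taylor, R., {\it On the $\ell$-adic cohomology of Siegel threefolds},
Invent. Math. {\bf 114} (1993) 289--310.

[W] Weissauer, R., {\it Four dimensional Galois representations},
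Ast\'erisque {\bf 302} (2005) 67--150.

\end{document}
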